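# Maximal hyperchaos in Bose-Hubbard chains of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conservation of energy and particle number allows a chaotic trajectory of the mean-field Bose-Hubbard chain with $L$ sites at most $L-2$ positive Lyapunov exponents. Simulations of Rydberg-dressed condensates have reached this number in short chains. We prove that it is reached for every $L\ge3$, on a uniformly hyperbolic set of positive topological entropy, when the interaction is strong compared with the hopping. The proof covers flat and weakly tilted lattices in an explicit range of onsite and long-range interactions, including the ordinary Bose-Hubbard chain. Without onsite interaction, it covers three sites in a flat lattice, four sites in a tilted one, and every length with suitable site potentials. We also bound the whole Lyapunov spectrum for arbitrary parameters. The sum of the positive exponents grows at most as the square root of the product of hopping, interaction and length, and this scaling is attained.

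## I. Introduction

Bose-Einstein condensates in optical lattices realize chains of coupled nonlinear oscillators with tunable hopping, interactions and potentials. At large atom number they obey a discrete Gross-Pitaevskii (GP) equation. Two sites are integrable, while longer chains show chaos. The motion is called hyperchaotic when the number $\eta$ of positive Lyapunov exponents exceeds one. Away from stationary states, the two conservation laws impose $\eta\le L-2$ [1,2].

Rydberg dressing adds a soft-core interaction between different sites. McCormack, Nath and Li [1] studied this chain numerically and found $\eta=L-2$ for up to 14 sites, with fewer positive exponents in longer chains at the same interaction. Many positive exponents also appear in simulations with onsite interactions [3,4], and quantum signatures of chaos have since been examined in the dressed chain [5].

Analytical results are more limited. The Melnikov method gives homoclinic chaos for a dimer weakly coupled to a third site [6] or to several further sites [7]. These arguments perturb the separatrix of one dimer and treat the other couplings as small. The largest exponent has been bounded for rotor chains [8] and estimated from an instability rate for the Bose-Hubbard model [9]. To our knowledge, $\eta=L-2$ has not been proved for chaotic motion in chains of arbitrary length.

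Here we give such a proof. The main step is a nonperturbative construction of a phase slip at each end of the chain. We show that both slips are transverse homoclinic orbits, using an estimate that does not deteriorate with $L$. A theorem of Turaev and Shilnikov [10,11] then allows them to follow each other in any order.

Section II introduces the model and its strong-interaction limit. Section III treats flat and weakly tilted lattices, and Sec. IV the interaction used in Ref. [1], which has no onsite part. Section V bounds the exponents and determines their scaling. Section VI states what remains open.

## II. Model and method

### A. Extended Bose-Hubbard chain in the mean-field limit

We consider the open chain of Ref. [1],

$$
i\dot\psi_j=-J(\psi_{j+1}+\psi_{j-1})+[\Gamma_j+(\Lambda n)_j]\psi_j, \tag{1}
$$

with $J>0$, $\psi_0=\psi_{L+1}=0$, $n_j=|\psi_j|^2$ and $\sum_jn_j=1$. The symmetric matrix $\Lambda$ has entries $W$, $U$ and $V$ at distances 0, 1 and 2, and vanishes otherwise. Unless stated otherwise, the potential is a linear tilt, $\Gamma_j=-\gamma j+\text{const}$. The Hamiltonian is

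$$
\mathcal H=-J\sum_j(\psi_j^*\psi_{j+1}+\text{c.c.})+\Gamma\cdot n+\tfrac12\,n\cdot\Lambda n .
$$

We approach strong interactions by decreasing $J$ at fixed $\Lambda$.

### B. Lyapunov exponents and horseshoes

The exponents $\lambda_1\ge\dots\ge\lambda_{2L}$ always refer to an ergodic invariant measure. Fixing the norm and removing the global phase leaves $d=L-1$ degrees of freedom.

Positive exponents alone do not imply chaos, since an unstable stationary state has them too. We therefore look for a *maximal horseshoe*. By this we mean a compact invariant set of the reduced flow that contains no equilibrium, is uniformly hyperbolic within its energy surface, and has positive topological entropy.

The stable and unstable bundles of such a set each have dimension $d-1$. Every ergodic measure on it thus has $L-2$ positive and $L-2$ negative exponents. The remaining four exponents of Eq. (1) vanish. By the variational principle, some of these measures have positive Kolmogorov-Sinai entropy. By structural stability, a maximal horseshoe survives $C^2$-small changes of the Hamiltonian [12].

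### C. Strong-interaction limit

A normalized density $\bar n$ with positive entries is *resonant* if

$$
(\Lambda\bar n)_j+\Gamma_j=\mu\qquad\text{for all } j. \tag{2}
$$

Write $\psi_j=\sqrt{n_j}\,e^{-i\theta_j}$ and $(D\theta)_j=\theta_j-\theta_{j+1}$, and set

$$
\varphi=D\theta,\qquad n=\bar n+\sqrt J\,D^Tp .
$$

In the rescaled time $\sqrt J\,t$, the bond variables $(\varphi,p)\in\mathbb T^d\times\mathbb R^d$ evolve exactly under the Hamiltonian $\frac12p\cdot Mp-2\sum_j\sqrt{n_jn_{j+1}}\cos\varphi_j$, where $M=D\Lambda D^T$. As $J\to0$, this converges with all derivatives on compact sets to the Josephson Hamiltonian

$$
h=\tfrac12\,p\cdot Mp-\sum_{j=1}^dE_j\cos\varphi_j,\qquad E_j=2\sqrt{\bar n_j\bar n_{j+1}} . \tag{3}
$$

Its equation of motion is $\ddot\varphi=-ME\sin\varphi$, with $E=\mathrm{diag}(E_j)$ and the sine taken componentwise. A maximal horseshoe of $h$ gives one of Eq. (1) for all small $J$. We use the rescaled time in Secs. III and IV.

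The matrix $M$ is Toeplitz, with $M_{jj}=2(a_1+a_2+a_3)$ and $M_{j,j\pm r}=-a_r$, where

$$
a_1=W-2U+V,\qquad a_2=U-2V,\qquad a_3=V .
$$

Taking second differences of Eq. (2) shows that $\bar n$ is resonant for some linear tilt exactly when

$$
\sum_{r=1}^3a_r(2\bar n_j-\bar n_{j+r}-\bar n_{j-r})=0,\qquad 2\le j\le L-1 . \tag{4}
$$

Sequences are extended by zero outside the chain.

## III. Hyperchaos in flat and weakly tilted lattices

**Theorem 1.** *Let $L\ge3$, $V\ge0$, $U\ge2V$ and $W>2U-V$. There is $\gamma_0>0$ such that, for each $|\gamma|<\gamma_0$ and all sufficiently small $J$, Eq. (1) has a maximal horseshoe.*

The ordinary chain, $U=V=0$, is included. For the ratio $U=2V$ of Ref. [1], the condition is $W>3U/2$. This is the whole range in which the Fourier transform of the interaction, $W-3V+V(1+2\cos k)^2$, is positive. Attractive interactions follow from the symmetry $\psi_j\to(-1)^j\psi_j^*$, $(\Lambda,\Gamma)\to-(\Lambda,\Gamma)$.

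### A. Phase slips

Measure the phases from the staggered state, $\varphi_j=\pi+q_j$, so that

$$
\ddot q=ME\sin q . \tag{5}
$$

In this subsection $M$ is any positive definite irreducible matrix of size at least two with nonpositive off-diagonal entries. Its inverse $G$, and the inverses of its principal submatrices, then have nonnegative entries.

By the Perron-Frobenius theorem, $ME$ has eigenvalues $0<\kappa_1<\kappa_2\le\dots\le\kappa_d$, and $\kappa_1$ has positive left and right eigenvectors $\ell$ and $v$. The equilibrium $O$ at $q=0$ is a saddle with rates $\pm\sqrt{\kappa_i}$.

We call a homoclinic orbit *nondegenerate* if the bounded solutions of its variational equation are the multiples of $\dot q$. Equivalently, the stable and unstable manifolds cross transversally along it within the energy surface.

**Lemma 1.** *Suppose that bond $k$ satisfies*

$$
G_{kk}M_{kk}<\frac{\pi^2}{4},\qquad E_j>E_k\frac{G_{jk}}{G_{kk}}\quad(j\ne k). \tag{6}
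$$

*Then Eq. (5) has a nondegenerate homoclinic orbit from $0$ to $2\pi e_k$. It leaves $O$ along $v$ and returns from the side $-v$, at the slowest rate $\sqrt{\kappa_1}$.*

Minimizing the action is a standard way to obtain homoclinic orbits [13]. The work here lies in locating the minimizer and proving that it is nondegenerate.

*Proof. Step 1: a modified problem.* Define forces $F_j(x)=E_jx$ for $x\le0$. For $x\ge0$ put

$$
F_k(x)=E_k\sin\min(x,\pi),\qquad F_j(x)=E_j\sin\min(x,\pi/2)\quad(j\ne k).
$$

Let $\Phi_j(x)=\int_0^xF_j$, and minimize

$$
\mathcal A=\int_{-\infty}^0\Big[\tfrac12\dot q\cdot G\dot q+\sum_j\Phi_j(q_j)\Big]dt
$$

over $q\in H^1(-\infty,0)$ with $q(0)=\pi e_k$. Each $\Phi_j(x)$ is at least a positive multiple of $\min(x^2,1)$. A bound on $\mathcal A$ therefore bounds $\int|\dot q_j|\sqrt{\Phi_j}\,dt$, hence $\sup|q_j|$, and hence the $H^1$ norm. Weak lower semicontinuity gives a minimizer. It solves $\ddot q=MF(q)$ and tends to $O$ as $t\to-\infty$.

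The trial path $4\arctan\big(e^{t\sqrt{E_k/G_{kk}}}\big)e_k$ has action $4\sqrt{E_kG_{kk}}$. Along the minimizer the kinetic and potential terms are equal, by energy conservation. Thus

$$
\int_{-\infty}^0\Phi_k(q_k)\,dt\le2\sqrt{E_kG_{kk}} . \tag{7}
$$

*Step 2: the modification is never used.* Let $f_j=\sup_t[-F_j(q_j)]\ge0$. If $f_j>0$, then $q_j$ has a negative interior minimum, where $0\le\ddot q_j\le-(Mf)_j$. If $f_j=0$, then $(Mf)_j\le0$ trivially. Hence $f\cdot Mf\le0$, so $f=0$ and $q\ge0$.

Now put $\hat f_k=E_k$ and $\hat f_j=\sup_tF_j(q_j)$ for $j\ne k$. These $F_j$ are nondecreasing, so the same argument at a maximum of $q_j$ gives $(M\hat f)_j\le0$ for $j\ne k$. The vector $b=E_kGe_k/G_{kk}$ has $b_k=\hat f_k$ and $(Mb)_j=0$ for $j\ne k$. Inverting the submatrix without bond $k$ gives $\hat f_j\le b_j<E_j$. Therefore $0\le q_j<\pi/2$ for $j\ne k$.

Finally, $(Gq)_k$ has second derivative $F_k\ge0$ and vanishes at $-\infty$, so it is nondecreasing. This gives

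$$
G_{kk}q_k(t)\le(Gq)_k(t)\le(Gq)_k(0)=\pi G_{kk}.
$$

Hence $q$ solves Eq. (5). Setting $q(t)=2\pi e_k-q(-t)$ for $t>0$ extends it to a homoclinic orbit.

*Step 3: the direction of approach.* For $t\le0$, the function $y=\ell\cdot q$ obeys $\ddot y=\kappa_1\,\ell\cdot\sin q\le\kappa_1y$. So $e^{\sqrt{\kappa_1}t}(\dot y-\sqrt{\kappa_1}\,y)$ is nonincreasing, and it vanishes at $-\infty$. It follows that $\dot y\le\sqrt{\kappa_1}\,y$, and hence $y(t)\ge y(0)e^{\sqrt{\kappa_1}t}$ with $y(0)>0$. The orbit thus lies outside the strong unstable manifold and leaves along $+v$. The statement about its return follows by symmetry.

*Step 4: nondegeneracy.* Bounded solutions of $G\ddot w=E\,\mathrm{diag}(\cos q_j)\,w$ decay exponentially. If two were independent, some nonzero combination would have $w_k(0)=0$. Integration by parts and the inequality $\dot w\cdot G\dot w\ge\dot w_k^2/M_{kk}$ give

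$$
0\ge\int\Big[\frac{\dot w_k^2}{M_{kk}}+E_k\cos q_k\,w_k^2\Big]dt+\sum_{j\ne k}E_j\int\cos q_j\,w_j^2\,dt . \tag{8}
$$

We claim that the first integral is nonnegative. Put $s=\sqrt{E_kM_{kk}}\,t$ and $\chi=1-\cos q_k\in[0,2]$. By Eqs. (6) and (7), on each half-line

$$
\int\chi\,ds\le2\sqrt{G_{kk}M_{kk}}<\pi . \tag{9}
$$

Consider the solution of $z''=(1-\chi)z$ with $z(0)=0$ and $z'(0)=1$. Its Prüfer angle, defined by $\tan\vartheta=z/z'$, obeys $\vartheta'=\cos2\vartheta+\chi\sin^2\vartheta$. On $[\pi/4,3\pi/4]$ we have $\cos2\vartheta\le(\chi/2)\cos2\vartheta$, and so $\vartheta'\le\chi/2$. Crossing this interval requires $\int\chi\,ds\ge\pi$, which Eq. (9) excludes. Thus $z$ has no further zero. Jacobi's criterion, applied on each half-line with $w_k(0)=0$, proves the claim.

Since $\cos q_j>0$ for $j\ne k$, Eq. (8) forces $w_j=0$ for these $j$. A row of the variational equation with $M_{jk}\ne0$ then gives $\cos q_k\,w_k=0$. Hence $w=0$, a contradiction. ∎

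### B. Both end bonds slip

We now verify Eq. (6) for $k=1$ and $k=d$ under the hypotheses of Theorem 1, which say that $a_1>0$ and $a_2,a_3\ge0$. For $x\in\mathbb R^d$,

$$
x\cdot Mx=\sum_ra_r\sum_{j\in\mathbb Z}(x_{j+r}-x_j)^2\ge\sum_ra_rx_1^2=\tfrac12M_{11}x_1^2 .
$$

So $M$ is positive definite. The minimum of $x\cdot Mx$ at $x_1=1$ is $1/G_{11}$, and we obtain, for every length,

$$
G_{11}M_{11}\le2<\pi^2/4 .
$$

Equation (4) says that $\bar n_j$ is a weighted mean of its neighbors. We call a sequence harmonic at $j$ if it equals this mean, and superharmonic if it is at least this mean. The strong maximum principle holds because $a_1>0$.

The sequence $g_j=G_{j1}/G_{11}$, with $g_L=0$, is harmonic for $2\le j\le L-1$. It satisfies $0\le g_j\le1$. Moreover $g_d\le1/2$, because half of the weight at $j=d$ falls where $g$ vanishes. The solutions of Eq. (4) are

$$
\bar n_j=\bar n_1g_j+\bar n_Lg_{L+1-j}. \tag{10}
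$$

Consider the normalized positive solutions with $1/2<\bar n_1/\bar n_L<2$. They form a segment on which the tilt is an affine function, odd under reflection of the chain. This function is injective, since two profiles with the same tilt differ by $D^Tp$ with $Mp=0$. Its range is therefore an interval $|\gamma|<\gamma_0$.

For these profiles, Eq. (10) gives $1/2<\bar n_2/\bar n_{L-1}<2$, and hence $1/2<E_1/E_d<2$. By the Cauchy-Schwarz inequality, the geometric mean of two nonnegative harmonic sequences is superharmonic. So $E_j=2\sqrt{\bar n_j\bar n_{j+1}}$ is superharmonic for $2\le j\le d-1$.

The difference $E_j-E_1g_j$ is then superharmonic in the same range, zero at $j=1$ and positive at $j=d$. It is consequently positive for $2\le j\le d$. This proves Eq. (6) for $k=1$, and reflection gives $k=d$.

### C. From two phase slips to a horseshoe

We use the following case of the Turaev-Shilnikov theorem [10]; see also Sec. 6.1 of Ref. [11].

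*Let $O$ be a hyperbolic equilibrium of a smooth Hamiltonian system, whose eigenvalues nearest the imaginary axis form a simple real pair. Suppose that $O$ has two nondegenerate homoclinic orbits outside its strong stable and strong unstable manifolds. Suppose also that they leave $O$ in the same direction and return in the same direction. Fix a sufficiently small neighborhood of the two loops. For all energies close enough to that of $O$ on one side, the orbits that stay in this neighborhood form a hyperbolic set, topologically equivalent to a suspension of the full shift on two symbols.*

By Lemma 1 and Sec. III B, the slips on bonds $1$ and $d$ satisfy all these hypotheses. Thus $h$ has a maximal horseshoe, which persists in Eq. (1) for small $J$. This proves Theorem 1. ∎

On this set the condensate spends long intervals near the staggered state. Between them the phase slips by $2\pi$ at one end of the chain, and every sequence of left and right slips occurs.

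## IV. Hyperchaos without onsite interaction

The simulations of Ref. [1] use $W=0$ and $U=2V$. The entries of $M$ at distances $0,1,2,3$ are then $V(-4,3,0,-1)$, and $M$ is indefinite for $L\ge4$.

**Theorem 2.** *Let $W=0$ and $U=2V>0$. For all sufficiently small $J$, Eq. (1) has a maximal horseshoe in each of the following cases:*

*(a) $L=3$ and $\gamma=0$;*

*(b) $L=4$, with any fixed $|\gamma|$ below and sufficiently close to $U/56$;*

*(c) any $L\ge3$, with $(\Gamma_1,\dots,\Gamma_L)$ in a nonempty open set, which may depend on $J$.*

### A. A weak bond as a periodic drive

We single out a bond $c$ and add a term $\omega p_c$ to $h$. If $M$ is invertible, a translation of $p$ removes this term. In general it is produced by adding $\sqrt J\,\Gamma'$ to the potential, with $D\Gamma'=\omega e_c$.

Let $M'$, $E'$ and $\varphi'$ refer to the bonds other than $c$. Assume that $M'$ is invertible, and put $m=(M_{jc})_{j\ne c}$ and $\beta=M'^{-1}m$. The next lemma follows the reduction method of Holmes and Marsden [14].

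**Lemma 2.** *Suppose that $\ddot\varphi'=-M'E'\sin\varphi'$ has a nondegenerate homoclinic orbit $q(t)$ to a hyperbolic equilibrium, and that $\beta\cdot q(t)$ is not constant. Then, for a suitable $\omega$ and all small $E_c>0$, the Hamiltonian $h+\omega p_c$ has a maximal horseshoe.*

*Proof.* Define $I=\frac12\dot\varphi'\cdot M'^{-1}\dot\varphi'-\sum_{j\ne c}E_j\cos\varphi_j$ and $\alpha=M_{cc}-m\cdot\beta$. Direct substitution gives

$$
h+\omega p_c=I+\omega p_c+\tfrac12\alpha p_c^2-E_c\cos\varphi_c,
$$

$$
\dot\varphi_c=\omega+\beta\cdot\dot\varphi'+\alpha p_c,\qquad \dot I=-E_c\,(\beta\cdot\dot\varphi')\sin\varphi_c .
$$

The function

$$
A(\omega)=\int(\beta\cdot\dot q)\,e^{i\beta\cdot q+i\omega t}\,dt
$$

is the Fourier transform of a nonzero, exponentially decaying function. Its real zeros are therefore isolated. Choose $\omega>\sup|\beta\cdot\dot q|$ with $A(\omega)\ne0$.

Fix the total energy at the equilibrium value of $I$. Near the homoclinic orbit we can solve for $p_c$ near zero and use $\varphi_c$ as time. This gives a periodically driven system for $(\varphi',\dot\varphi')$. At $E_c=0$ it is a time change of the primed system.

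For a nondegenerate homoclinic orbit, a simple zero of the Melnikov function implies that the period map has a transverse homoclinic point under small nonzero driving [15]. The bounded solution of the adjoint variational equation is $\nabla I$. The Melnikov function is therefore the first-order change of $I$,

$$
-\int(\beta\cdot\dot q)\sin(\varphi_0+\omega t+\beta\cdot q)\,dt=-\mathrm{Im}\big[e^{i\varphi_0}A(\omega)\big].
$$

Its zeros in $\varphi_0$ are simple. The Smale-Birkhoff theorem [12] now gives the horseshoe. ∎

### B. Three and four sites

For two adjacent bonds, the equation for $q=\varphi$ is Eq. (5) with the matrix

$$
V\begin{pmatrix}4&-3\\-3&4\end{pmatrix}.
$$

Here $G_{kk}M_{kk}=16/7<\pi^2/4$ and $G_{12}/G_{11}=3/4$.

For $L=3$ and $\gamma=0$, the resonant density is $(2,3,2)/7$, so $E_1=E_2$. Both bonds satisfy Eq. (6), and Sec. III C proves (a).

For $L=4$, the resonant densities fill the open segment between $(0,9,12,7)/28$ and its mirror image. The endpoints have $\gamma=\pm U/56$. At the first endpoint $E_1=0$ and $E_3<E_2$, so Lemma 1 gives a slip on bond 3 in the subsystem of bonds 2 and 3.

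Take $c=1$. Then $\beta=-(12,9)/7$, and $\beta\cdot q$ changes by $-18\pi/7$ along the slip. As we move into the segment, $E_2$ and $E_3$ change only at order $E_1^2$, which leaves the Melnikov function unchanged. Since $\det M=8V^3\ne0$, no extra potential is needed. Lemma 2 proves (b).

### C. Arbitrary length

For $d\ge3$ we choose two bonds $c$ and $k$, and denote the set of remaining bonds by $S$. We require

$$
M_{ck}\ne0,\qquad\det M'\ne0,\qquad\det M_S\ne0 , \tag{11}
$$

where $M_S$ is the principal submatrix on $S$. The Appendix shows that such a pair exists for every $d$. The rest of the argument applies to any interaction satisfying Eq. (11).

*Making the bonds in $S$ hyperbolic.* For every invertible real symmetric matrix $B$, there is a real diagonal $C$ such that $BC$ has no eigenvalue in $(-\infty,0]$. We show this by an induction of the type used by Fisher and Fuller [16].

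The matrix $B$ has a principal block $B_1$ that is either a nonzero number or of the form $\left(\begin{smallmatrix}0&b\\b&0\end{smallmatrix}\right)$ with $b\ne0$. Take $C_1=\mathrm{sgn}\,B_1$ or $C_1=\mathrm{diag}(1,-1)$, respectively. Choose $C_2$ by induction for the Schur complement $B_2$, and set $C=\mathrm{diag}(C_1,\epsilon C_2)$. As $\epsilon\to0^+$, one group of eigenvalues of $BC$ tends to those of $B_1C_1$. The others, divided by $\epsilon$, tend to those of $B_2C_2$. Any small $\epsilon$ therefore works.

Apply this to $M_S$, and choose $E_j>0$ and $\varphi_j^*\in\{0,\pi\}$ with $-E_j\cos\varphi_j^*=C_j$. Then $\varphi_S^*$ is a hyperbolic equilibrium of the bonds in $S$.

*A slow slip on bond $k$.* In the primed system, set $E_k=\rho^2$, $p_k=\rho P$ and $x=\varphi_k-M_{kS}M_S^{-1}(\varphi_S-\varphi_S^*)$. With $a=\det M'/\det M_S\ne0$, the equations become

$$
\ddot\varphi_S=-M_SE_S\sin\varphi_S-\rho^2M_{Sk}\sin\varphi_k,\qquad
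\dot x=\rho aP,\qquad \dot P=-\rho\sin\varphi_k .
$$

At $\rho=0$, the cylinder $\varphi_S=\varphi_S^*$, $\dot\varphi_S=0$ consists of equilibria and is normally hyperbolic. By Fenichel's theorem [17], each compact part of it persists as a locally invariant, normally hyperbolic surface, with any prescribed finite smoothness. Its displacement is $O(\rho^2)$, since the cylinder does not depend on $(x,P)$ and the fast equation is perturbed at that order.

On this surface the energy is a constant plus $\rho^2[aP^2/2-\cos x+O(\rho)]$, with the error also controlled in $C^2$. The pendulum separatrix therefore persists as a homoclinic orbit $q(t)$. A bounded solution of its variational equation has no component in the normal hyperbolic bundles. It is thus tangent to the surface, and hence a multiple of $\dot q$. So the orbit is nondegenerate.

*Coupling to bond $c$.* We have $\beta\cdot\ddot q=-m\cdot E'\sin q$. As $t\to-\infty$, the force $E'\sin q$ is asymptotic to $e^{\sqrt\kappa t}w$, where $\sqrt\kappa=O(\rho)$ is the slow unstable rate. The linearized equation gives $(M_S-\kappa C^{-1})w_S=-M_{Sk}w_k$, with $w_k\ne0$. Hence

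$$
m\cdot w=w_k\big[M_{ck}-M_{cS}(M_S-\kappa C^{-1})^{-1}M_{Sk}\big].
$$

The bracket is rational in $\kappa$ and tends to $M_{ck}\ne0$ at infinity. It has finitely many zeros, so $\beta\cdot q$ is not constant when $\rho>0$ is small.

Fix such a $\rho$, and then choose $\omega$ and $E_c$ by Lemma 2. Starting from any $\bar n_1>0$, the recursion $\bar n_{j+1}=E_j^2/(4\bar n_j)$ realizes these couplings. Normalizing $\bar n$ only rescales time, momenta and $\omega$. The potential $\Gamma=-\Lambda\bar n+\sqrt J\,\Gamma'$ then gives a maximal horseshoe for small $J$, and so do all sufficiently close potentials. This proves (c). ∎

## V. Lyapunov spectrum and system size

### A. Upper bounds

The next result needs no small parameter. Let $\|\Lambda\|\le|W|+2|U|+2|V|$ be the operator norm, let $R_m$ be the sum of the $m$ largest amplitudes $|\psi_j|$, and let $\langle\cdot\rangle$ denote the time average.

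**Theorem 3.** *For all $J>0$, all interactions and site potentials, and $1\le m\le L$,*

$$
\lambda_1+\dots+\lambda_m\le\sqrt{8J\|\Lambda\|}\,\langle R_m\rangle\le\sqrt{8J\|\Lambda\|\,m}. \tag{12}
$$

*The topological entropy is at most $\sqrt{8J\|\Lambda\|L}$.*

*Proof.* We may assume $\Lambda\ne0$. Let $\xi=\delta\psi$ be a tangent vector and $\nu_j=2\,\mathrm{Re}(\psi_j^*\xi_j)$ its density variation. The Hermitian terms in the linearization of Eq. (1) conserve $|\xi|$, so

$$
\tfrac12\tfrac{d}{dt}|\xi|^2=\nu\cdot\Lambda Y\xi,\qquad (Y\xi)_j=\mathrm{Im}(\xi_j^*\psi_j).
$$

The density changes only through hopping. Thus $\dot\nu=B\xi$, with

$$
(B\xi)_j=-2J\sum_\pm\mathrm{Im}(\xi_j^*\psi_{j\pm1}+\psi_j^*\xi_{j\pm1}).
$$

Write $\|\cdot\|_{(m)}$ for the sum of the $m$ largest singular values of a real-linear map. The rows of $Y$ are orthogonal and have lengths $|\psi_j|$. Each of the four terms of $B/2J$ has orthogonal rows whose nonzero lengths are amplitudes at distinct sites. Hence $\|\Lambda Y\|_{(m)}\le\|\Lambda\|R_m$ and $\|B\|_{(m)}\le8JR_m$.

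We measure tangent vectors by $|\xi|^2+b^2|\nu|^2$, with $b^2=\|\Lambda\|/8J$. This norm is uniformly equivalent to the Euclidean one, so it gives the same exponents. Half of its time derivative is $(b\nu)\cdot X\xi$, where $X=b^{-1}\Lambda Y+bB$.

As a quadratic form in $(\xi,b\nu)$, this expression has positive eigenvalues equal to half the singular values of $X$. The logarithmic growth rate of an $m$-volume is the trace of the form on an $m$-plane. It is therefore at most

$$
\tfrac12\|X\|_{(m)}\le\tfrac12\big(\|\Lambda\|/b+8Jb\big)R_m=\sqrt{8J\|\Lambda\|}\,R_m .
$$

Averaging, and using $R_m\le\sqrt m$, gives Eq. (12). The entropy bound follows from Ruelle's inequality [18] and the variational principle. ∎

For the interaction of Ref. [1], this gives $\lambda_m\le\sqrt{24JU/m}$ at every length and tilt. If all populations stay below $A/L$, it gives $\lambda_1\le\sqrt{24AJU/L}$. The largest exponent of a spread-out condensate must therefore tend to zero in long chains, in line with the decrease reported there.

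### B. Exponents on the horseshoe

**Proposition.** *Given $\delta>0$, the horseshoe of Theorem 1 can be chosen so that, for all small $J$, each of its ergodic measures satisfies*

$$
\frac{\lambda_{L-2}}{\sqrt J}\ge\sqrt{\kappa_2}-\delta,\qquad
\Big|\frac1{\sqrt J}\sum_{i=1}^{L-2}\lambda_i-\sum_{i=2}^{L-1}\sqrt{\kappa_i}\Big|<\delta . \tag{13}
$$

*Proof.* We return to the rescaled time. Let $K$ consist of $O$ and the two slips, and fix $\sigma$ with $\sqrt{\kappa_1}<\sigma<\sqrt{\kappa_2}$. We first show that no nonzero tangent solution $\zeta$ over $K$ has $e^{-\sigma t}\zeta$ bounded. This is clear at $O$.

Along a slip, such a solution decays as $t\to-\infty$. Its conserved symplectic product with the flow vector therefore vanishes. As $t\to+\infty$, the only growing mode it can contain is $e^{\sqrt{\kappa_1}t}$. By Lemma 1, that mode has nonzero product with the flow vector, so it is absent. Then $\zeta$ is bounded, and is a multiple of the flow vector by nondegeneracy. The flow vector decays too slowly as $t\to-\infty$, so $\zeta=0$.

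A linear flow over a compact chain-recurrent set with no nonzero bounded solution has an exponential dichotomy [19]. Hence $K$ carries a continuous bundle of dimension $d-1$ that expands faster than $e^{\sigma t}$, with a complement that grows more slowly. This splitting persists on invariant sets near $K$ for nearby flows. Taking $\sigma$ close to $\sqrt{\kappa_2}$ gives the first inequality.

The sum of the exponents in the fast bundle is the average of its volume expansion rate, which is a continuous function. The only invariant probability measure on $K$ is the point mass at $O$. So the average tends to the value at $O$ as the neighborhood of $K$ shrinks and $J\to0$. ∎

For the ordinary flat chain, $E_j=2/L$ and $\kappa_i=(8W/L)\sin^2(\pi i/2L)$. The sum of the positive exponents on the horseshoe then approaches

$$
\sqrt{\frac{8JW}{L}}\sum_{i=2}^{L-1}\sin\frac{\pi i}{2L}=\Big[\frac2\pi+O(L^{-1})\Big]\sqrt{8JWL}.
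$$

The bound of Theorem 3 on this sum thus has the correct dependence on $J$, $W$ and $L$, and is too large by at most a factor $\pi/2$ in long chains.

The constant in the first inequality of Eq. (12) cannot be lowered. At the staggered stationary state, the ratio of its two sides for $m=1$ tends to $\cos(\pi/2L)$ as $J\to0$.

## VI. Conclusion and outlook

We have proved that strongly interacting Bose-Hubbard chains of every length support chaotic motion with $L-2$ positive Lyapunov exponents. In the range of Theorem 1, this occurs in a flat lattice with uniform hopping and is generated by phase slips at the two ends. The motion survives small changes of all parameters, and for the ordinary chain it attains the scaling of our general upper bound.

Three questions remain open. First, our thresholds on $J$ are not explicit and may depend on $L$, so the existence theorems do not certify the particular trajectories simulated at $U/J\le5$ in Ref. [1]. Second, we have not shown that hyperchaotic trajectories fill a positive volume. Third, for $W=0$, $U=2V$ and $L\ge5$, our proof needs potentials other than a linear tilt. This is a real limit of the method: at $L=5$, Eq. (4) implies $\bar n_3+3(\bar n_1+\bar n_5)=0$, so no resonant density exists.

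## Appendix: Choice of the two bonds

Let $T_d$ be the symmetric $d\times d$ Toeplitz matrix with entries $(-4,3,0,-1)$. The matrix $T_5$ annihilates $(1,1,0,-1,-1)$. We show below that every other $T_d$ is invertible. Equation (11) then holds with $(c,k)=(1,2)$ unless $d=6$ or $7$. Those two cases are covered by the following choices, with $V=1$.

| $d$ | $(c,k)$ | $M_{ck}$ | $\det M'$ | $\det M_S$ |
|---|---|---|---|---|
| 6 | (2, 1) | 3 | 216 | −48 |
| 7 | (7, 4) | −1 | 432 | 216 |

Suppose that $T_dp=0$ with $p\ne0$. We may take $p$ rational, and either even or odd under reflection. Put $N=d+3$, $Q(x)=x^4+2x^3+2x+1$, $c_n=x^{n/2}+x^{-n/2}$ and $s_n=x^{n/2}-x^{-n/2}$.

The symbol of $T_d$ is $-x^{-3}(x-1)^2Q(x)$. Hence the polynomial $(x-1)^2Q(x)\sum_jp_jx^{j-1}$ has no terms of degree $3,\dots,N-1$. After division by $x^{(N+2)/2}$, it is a nontrivial rational combination of $c_{N+2},c_N,c_{N-2}$ in the even case, and of $s_{N+2},s_N,s_{N-2}$ in the odd case. It has a double zero at $x=1$ and vanishes at the roots of $Q$.

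The polynomial $Q(1+t)=t^4+6t^3+12t^2+12t+6$ is Eisenstein at 3. We evaluate at a root $x$ in an extension of $\mathbb Q_3$, with valuation $\mathrm v(3)=1$, and choose $x^{1/2}\equiv1$. Then $\mathrm v(x-1)=1/4$ and $\mathrm v(x^3-1)=3/4$. All $c_n$ are units, and for $n\ne0$

$$
\mathrm v(s_n)=\begin{cases}1/4,&3\nmid n,\\ \mathrm v(n)-1/4,&3\mid n.\end{cases}
$$

The element $u=s_1^2$ satisfies $u^2+6u+6=0$ and has valuation $1/2$. Nonzero elements with a rational ratio have valuations that differ by an integer.

*Even case.* The zero at 1 makes the combination equal to $s_1$ times a combination of $s_{N+1}$ and $s_{N-1}$. So $s_{N+1}$, $s_{N-1}$ and their sum $c_1s_N$ have rational ratios. Exactly one of $N-1,N,N+1$ is divisible by 3, and the valuations give a contradiction.

*Odd case.* The combinations with vanishing derivative at 1 are spanned by $us_N$ and $(N-2)s_N-Ns_{N-2}$. These two elements must therefore be rationally dependent. If $3\mid N$, their valuations are $\mathrm v(N)+1/4$ and $\mathrm v(N)-1/4$, which is impossible.

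Otherwise we use the invariance of the condition under $N\to-N$ to write $N=1+3y$ with $y\in\mathbb Z$. After division by $s_1c_{3y}$, the two elements become $u(1+Z)/2$ and $3y-Z$, where

$$
Z=\frac{x+1}{x-1}\tanh\Big(\frac y2\log x^3\Big).
$$

This is an odd power series in $y$. Its coefficients $Z_j$ are invariant under $x\to1/x$, so they lie in $\mathbb Q_3(u)$. Since $\mathrm v(\log x^3)=3/4$, we have $\mathrm v(Z_1)=1/2$ and $\mathrm v(Z_3)=1$. For $j\ge5$,

$$
\mathrm v(Z_j)\ge\frac{3j-1}{4}-\mathrm v(j!)\ge\frac{j+1}4 .
$$

Write $Z=z_0+z_1u$. Then $z_0/3$ and $z_1$ are power series over $\mathbb Z_3$ whose coefficients tend to zero. Modulo 3, $z_1$ is linear and $z_0/3$ has degree exactly three. In the basis $(1,u)$, dependence of the two elements requires

$$
2z_1^2-(1+z_0-6z_1)(y-z_0/3)=0 .
$$

The left side is a cubic modulo 3. Strassmann's theorem [20] bounds the number of zeros in $\mathbb Z_3$ of such a series by the degree of its reduction, which is three.

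Three zeros are already known. At $y=0$ we have $Z=0$. At $y=-1$ the element $s_{N+2}$ vanishes identically. The value $y=-3$ comes from the kernel of $T_5$. These zeros correspond to $|N|=1,2,8$. Since $d=|N|-3\ge1$, only $d=5$ is possible. ∎

## References

[1] G. McCormack, R. Nath and W. Li, *Hyperchaos in a Bose-Hubbard chain with Rydberg-dressed interactions*, Photonics **8**, 554 (2021); arXiv:2108.09683.

[2] G. Nakerst and M. Haque, arXiv:2203.09953.

[3] S. Iubini and A. Politi, arXiv:2103.11041.

[4] D. Marković and M. Čubrović, arXiv:2308.14720.

[5] T. Yan, M. Collins, R. Nath and W. Li, arXiv:2304.09565; Y. Chen, T. Yan, L. Qin and W. Li, arXiv:2610.00712.

[6] D. Hennig *et al.*, Phys. Rev. E **51**, 2870 (1995).

[7] V. M. Rothos and T. Bountis, mp_arc preprint 96-396 (1996).

[8] S. Das, arXiv:2602.21149.

[9] A. R. Kolovsky, arXiv:2601.22553.

[10] D. V. Turaev and L. P. Shilnikov, Soviet Math. Dokl. **39**, 165 (1989); D. Turaev, Regul. Chaotic Dyn. **19**, 681 (2014).

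[11] S. Bolotin and D. Treschev, *Anti-integrable limit*, arXiv:1601.06093.

[12] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[13] P. H. Rabinowitz, Ann. Inst. H. Poincaré Anal. Non Linéaire **6**, 331 (1989); S. V. Bolotin and P. H. Rabinowitz, J. Differential Equations **148**, 364 (1998).

[14] P. J. Holmes and J. E. Marsden, Commun. Math. Phys. **82**, 523 (1982).

[15] K. J. Palmer, J. Differential Equations **55**, 225 (1984).

[16] M. E. Fisher and A. T. Fuller, Proc. Cambridge Philos. Soc. **54**, 417 (1958).

[17] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[18] D. Ruelle, Bol. Soc. Bras. Mat. **9**, 83 (1978).

[19] J. F. Selgrade, Trans. Amer. Math. Soc. **203**, 359 (1975).

[20] J. W. S. Cassels, *Local Fields* (Cambridge University Press, 1986), Ch. 4.
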